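\documentclass[3p,onecolumn]{elsarticle}

\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\Nb}{{\mathscr U}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\epsilon}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\RUCB}{RUCB}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\begin{frontmatter}

\title{On the subgroups that inherit skew-amenability}
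\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pestov and Schneider proved that pre-syndetic subgroups of skew-amenable topological groups are skew-amenable. We find the optimal hypothesis for this theorem. A subgroup $H$ of a skew-amenable group $G$ has a skew-amenable preimage in every skew-amenable extension of $G$ if and only if, for each identity neighbourhood $U$, every right-invariant mean gives positive mass to some left translate of $UH$. No further assumption on $G$ or $H$ is needed. The condition is strictly weaker than being pre-syndetic, but the two agree for open subgroups, normal subgroups and subgroups of SIN groups. If $G$ is locally compact and second countable, it is enough to test Polish extensions. We also show that in skew-amenable Polish groups neither co-precompact subgroups nor subgroups of finite covolume need be skew-amenable.
\end{abstract}

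\end{frontmatter}

\section{Introduction}

Let $G$ be a topological group, and let $\RUCB(G)$ be the algebra of bounded real functions $f$ on $G$ that are right uniformly continuous, meaning that $\sup_x\lvert f(ux)-f(x)\rvert\to0$ as $u\to e$. We write $\M(G)$ for the set of means on $\RUCB(G)$ that are invariant under \emph{right} translations. The group $G$ is \emph{skew-amenable} \cite{VP2020,JS} if $\M(G)\neq\emptyset$. Invariance under left translations defines amenability instead. The two properties agree for locally compact groups and for groups with small invariant neighbourhoods (SIN groups). In general neither implies the other; the first skew-amenable group that is not amenable was found by Ozawa \cite{Ozawa}.

Closed subgroups of skew-amenable groups need not be skew-amenable, even among SIN groups \cite{CT}. It is therefore natural to ask how large a subgroup has to be in order to inherit the property. Throughout, topological groups are Hausdorff, subgroups carry the induced topology and need not be closed, and $\Nb(G)$ is the filter of identity neighbourhoods. Following Basso and Zucker \cite{BZ}, a subgroup $H\le G$ is \emph{pre-syndetic} if, for each $U\in\Nb(G)$, finitely many left translates of $UH$ cover $G$. Co-compact subgroups are examples. Extending a result of \cite{VP2020} on normal co-compact subgroups, Pestov and Schneider proved the following.

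\begin{theorem}[\cite{PS}, Thm.~1.4]\label{th:PS}
If $G$ is skew-amenable and $H\le G$ is pre-syndetic, then $H$ is skew-amenable.
\end{theorem}

Our aim is to determine the best possible hypothesis in this theorem. Since the trivial subgroup is always skew-amenable, we have to say what this means. By an \emph{extension} of $G$ we mean a topological group $\tilde G$ together with a continuous open surjective homomorphism $\pi\colon\tilde G\to G$. Being pre-syndetic passes from $H$ to $\pi^{-1}(H)$, and so do the other usual ways of saying that $G/H$ is small, because $\tilde G/\pi^{-1}(H)$ is the same homogeneous space. Thus Theorem~\ref{th:PS} in fact shows that $\pi^{-1}(H)$ is skew-amenable for \emph{every} skew-amenable extension of $G$. We characterize the subgroups for which this conclusion holds.

For $m\in\M(G)$ and $A\subseteq G$, put
\[
m^*(A)\defeq\inf\{m(f)\mid f\in\RUCB(G),\ f\ge\one_A\}.
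\]

\begin{definition}
A subgroup $H$ of a topological group $G$
\begin{itemize}
\item[(a)] has \emph{positive density} if for every $U\in\Nb(G)$ there is $m\in\M(G)$ with $m^*(UH)>0$;
\item[(b)] is \emph{mean-syndetic} if for every $U\in\Nb(G)$ and every $m\in\M(G)$ there is $g\in G$ with $m^*(gUH)>0$.
\end{itemize}
\end{definition}

In a skew-amenable group, pre-syndetic subgroups are mean-syndetic, and mean-syndetic subgroups have positive density. Our main result is the following.

\begin{theorem}\label{th:main}
For a subgroup $H$ of a skew-amenable topological group $G$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $H$ is mean-syndetic in $G$.
\item[$(2)$] The group $\pi^{-1}(H)$ is skew-amenable for every extension $\pi\colon\tilde G\to G$ with $\tilde G$ skew-amenable.
\end{itemize}
If $G$ is locally compact and second countable, they are also equivalent to the following.
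\begin{itemize}
\item[$(3)$] The group $\pi^{-1}(H)$ is skew-amenable for every extension $\pi\colon\tilde G\to G$ with $\tilde G$ skew-amenable and Polish.
\end{itemize}
\end{theorem}

So ``pre-syndetic'' may be replaced by ``mean-syndetic'' in Theorem~\ref{th:PS}, and every other valid replacement that passes to preimages implies this one. The new hypothesis is strictly weaker than the old one (Example~\ref{ex:kazhdan}). For open subgroups, normal subgroups and subgroups of SIN groups the two coincide, so in those cases Theorem~\ref{th:main} shows that Theorem~\ref{th:PS} is optimal. If $G$ is amenable as a discrete group, then $H$ is mean-syndetic exactly when finitely many \emph{two-sided} translates of each set $UH$ cover $G$ (Proposition~\ref{p:compare}).

The implication $(1)\Rightarrow(2)$ is the easy one. It rests on the fact that subgroups of positive density are skew-amenable. That fact is implicit in \cite{PS}, where the pre-syndetic hypothesis is used only to obtain positive density; we give a shorter proof. The substance of Theorem~\ref{th:main} lies in the converse implications.

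Co-compactness has two other standard weakenings. A subgroup $H\le G$ is \emph{co-precompact} if for each $U\in\Nb(G)$ there is a finite $F\subseteq G$ with $G=UFH$. A closed subgroup of a Polish group has \emph{finite covolume} if $G/H$ carries an invariant Borel probability measure. Neither condition is sufficient, even for Polish groups.

\begin{theorem}\label{th:counter}
\leavevmode
\begin{itemize}
\item[$(1)$] There is a skew-amenable Polish group with an open co-precompact subgroup that is not skew-amenable.
\item[$(2)$] There is a skew-amenable Polish group with a closed subgroup of finite covolume that is not skew-amenable.
\end{itemize}
\end{theorem}

Finite covolume does suffice when skew-amenability is witnessed by a sequence of measures rather than a net (Corollary~\ref{c:sequence}).

Let us comment on related work. Alekseev, Ando, Schneider and Thom \cite{AAST} developed a theory of amenable and skew-amenable actions, and showed that amenability passes to what they call amenably embedded and well-placed subgroups. These are sufficient conditions of a different nature, which do not ask $G/H$ to be small. We know of no earlier converse to Theorem~\ref{th:PS}. In our constructions, a non-amenable subgroup is hidden from an invariant mean by being conjugated towards the identity. This idea goes back to the solutions of Eymard's problem on co-amenability by Monod and Popa \cite{MP} and by Pestov \cite{P03}, and it is closely related to the proximal simulation of Juschenko and Schneider \cite{JS}.

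Section~\ref{s:density} contains the positive results, and Section~\ref{s:extension} proves $(2)\Rightarrow(1)$. Section~\ref{s:examples} gives two locally compact examples. Section~\ref{s:polish} treats Polish groups and completes the proofs of Theorems~\ref{th:main} and~\ref{th:counter}. We do not know whether $(3)$ implies $(1)$ for every Polish group $G$. This and two other questions are recorded in Section~\ref{s:questions}.

\section{Mean-syndetic subgroups of skew-amenable topological groups}
\label{s:density}

We write $\lambda_g(x)\defeq gx$ and $\rho_g(x)\defeq xg$. The algebra $\RUCB(G)$ is invariant under both kinds of translation. A \emph{length function} on a group is a non-negative function with $|e|=0$, $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. For each $U\in\Nb(G)$ there is a continuous length function with $\{g\mid |g|<1\}\subseteq U$.

For $m\in\M(G)$, the set function $m^*$ is monotone, finitely subadditive and right-invariant, and $m^*(G)=1$. If $f\in\RUCB(G)$ and $\one_A\le f\le\one_B$, then $m^*(A)\le m(f)\le m^*(B)$.

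\begin{lemma}\label{l:bump}
Let $H\le G$ and $U\in\Nb(G)$. There are $V\in\Nb(G)$ and $\chi\in\RUCB(G)$ such that $\one_{VH}\le\chi\le\one_{UH}$ and $\chi\circ\rho_h=\chi$ for all $h\in H$.
\end{lemma}

\begin{proof}
Choose a length function for $U$ as above, and let $\delta(x)\defeq\inf_{h\in H}|xh|$. Then $\delta\circ\rho_h=\delta$ for $h\in H$, and $|\delta(ux)-\delta(x)|\le|u|$. Take $\chi\defeq\min\{1,\max\{0,2-2\delta\}\}$ and $V\defeq\{g\mid|g|<1/2\}$.
\end{proof}

We call such a function $\chi$ a \emph{$U$-bump}.

\begin{proposition}[cf.~\cite{PS}, Sect.~2]\label{p:density}
Every subgroup of positive density is skew-amenable.
\end{proposition}

\begin{proof}
Suppose that $H\le G$ has positive density and is not skew-amenable. By the Hahn--Banach theorem, there are $f_1,\dots,f_n\in\RUCB(H)$ and $h_1,\dots,h_n\in H$ such that
\[
\phi\defeq\sum\nolimits_{i=1}^n(f_i\circ\rho_{h_i}-f_i)\ge1\quad\text{on }H .
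\]
Bounded uniformly continuous real functions extend from subspaces of uniform spaces \cite[Thm.~2.22]{Pachl}. So we may regard the $f_i$, and hence $\phi$, as members of $\RUCB(G)$. Choose $U\in\Nb(G)$ with $\phi\ge1/2$ on $UH$, and let $\chi$ be a $U$-bump. By positive density, $m(\chi)>0$ for some $m\in\M(G)$. Since $\chi$ is right $H$-invariant,
\[
\tfrac12\chi\le\phi\chi=\sum\nolimits_{i=1}^n\bigl((f_i\chi)\circ\rho_{h_i}-f_i\chi\bigr).
\]
Applying $m$ gives $m(\chi)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, $(1)\Rightarrow(2)$]
Put $\tilde H\defeq\pi^{-1}(H)$, and fix $\tilde m\in\M(\tilde G)$ and $\tilde U\in\Nb(\tilde G)$. The formula $m(f)\defeq\tilde m(f\circ\pi)$ defines a member of $\M(G)$. Apply Lemma~\ref{l:bump} to $U\defeq\pi(\tilde U)$ to obtain $V$ and $\chi$. By (1), there is $g=\pi(\tilde g)$ with $m^*(gVH)>0$. The mean $m'(f)\defeq\tilde m(f\circ\lambda_{\tilde g^{-1}})$ belongs to $\M(\tilde G)$, because left and right translations commute. As $\pi^{-1}(UH)=\tilde U\tilde H$, we get
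\[
(m')^*(\tilde U\tilde H)\ge m'(\chi\circ\pi)=m(\chi\circ\lambda_{g^{-1}})\ge m^*(gVH)>0 .
\]
Thus $\tilde H$ has positive density in $\tilde G$, and Proposition~\ref{p:density} applies.
\end{proof}

The case $\tilde G=G$ of this proof shows that mean-syndetic subgroups of skew-amenable groups have positive density. Here is another source of subgroups of positive density.

\begin{corollary}\label{c:sequence}
Let $G$ be a Polish group admitting a sequence $(\mu_n)$ of finitely supported probability measures with $\mu_n(f\circ\rho_g)-\mu_n(f)\to0$ for all $f\in\RUCB(G)$ and $g\in G$. Then every closed subgroup $H$ of finite covolume is skew-amenable.
\end{corollary}

\begin{proof}
Let $\nu$ be an invariant probability measure on $G/H$. It is positive on non-empty open sets, as countably many translates of such a set cover $G/H$. Let $\chi$ be a $U$-bump, viewed also as a function on $G/H$. The functions $\phi_n(gH)\defeq\mu_n(\chi\circ\rho_g)$ take values in $[0,1]$, and $\int\phi_n\,d\nu=\int\chi\,d\nu>0$. If $\mu_n(\chi)\to0$, then $\phi_n\to0$ pointwise, contrary to dominated convergence. Hence some weak$^*$ cluster point $m\in\M(G)$ of $(\mu_n)$ satisfies $m^*(UH)\ge m(\chi)>0$.
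\end{proof}

Next we compare our conditions with covering properties. A subgroup $H\le G$ is \emph{neutral} \cite{RD} if for every $U\in\Nb(G)$ there is $W\in\Nb(G)$ with $HW\subseteq UH$. Open subgroups, normal subgroups and all subgroups of SIN groups are neutral.

\begin{proposition}\label{p:compare}
Let $H$ be a subgroup of a skew-amenable group $G$.
\begin{itemize}
\item[$(1)$] Suppose that for every $U\in\Nb(G)$ there are finite sets $E,F\subseteq G$ with $G=EUHF$. Then $H$ is mean-syndetic. In particular, pre-syndetic subgroups are mean-syndetic.
\item[$(2)$] If $G$ is amenable as a discrete group, then every mean-syndetic subgroup satisfies the hypothesis of $(1)$.
\item[$(3)$] If $H$ is neutral, then being pre-syndetic, being mean-syndetic and having positive density are equivalent.
\end{itemize}
\end{proposition}

\begin{proof}
(1) For each $m\in\M(G)$ we have $1=m^*(G)\le|F|\sum_{g\in E}m^*(gUH)$.

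(2) Suppose that $EUHF\ne G$ for some $U$ and all finite $E,F$. Given a finite set $E$ and a right F\o lner set $\Phi$, choose $x\notin EUH\Phi^{-1}$. Then $x\Phi$ is an equally good right F\o lner set, and it misses $EUH$. Passing to a cluster point, we obtain a right-invariant mean on $\ell^\infty(G)$ that annihilates every $\one_{gUH}$. Its restriction $m\in\M(G)$ annihilates all left translates of a $U$-bump. With $V$ as in Lemma~\ref{l:bump}, this gives $m^*(gVH)=0$ for all $g$.

(3) It remains to show that positive density implies that $H$ is pre-syndetic. Given $U$, choose a symmetric $W\in\Nb(G)$ with $HW^2\subseteq UH$, a $W$-bump $\chi$, and $m\in\M(G)$ with $m(\chi)>0$. If the sets $WHg$, for $g$ in a finite set $E$, are pairwise disjoint, then $\sum_{g\in E}\chi\circ\rho_{g^{-1}}\le1$, so $|E|\le1/m(\chi)$. Take such an $E$ of maximal size. Every set $WHx$ meets some $WHg$ with $g\in E$, whence $G=HW^2HE$. Taking inverses gives $G=E^{-1}HW^2H=E^{-1}UH$.
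\end{proof}

\section{Extensions in which inheritance fails}
\label{s:extension}

Let $\Lambda$ be the free group on two generators $a,b$, and let $\kappa$ be its left regular representation on $\ell^2(\Lambda)$. For a non-empty set $I$, let $\kappa_I$ be the corresponding multiple of $\kappa$ on $\Hil_I\defeq\bigoplus_{i\in I}\ell^2(\Lambda)$. The unitary group $U(\Hil_I)$ carries the strong operator topology. The next lemma is a special case of \cite[Prop.~4.5]{GP}.

\begin{lemma}\label{l:obstruction}
Suppose that a topological group $\Gamma$ has a continuous homomorphism $\theta\colon\Gamma\to U(\Hil_I)$ whose image contains $\kappa_I(a)$ and $\kappa_I(b)$. Then $\Gamma$ is not skew-amenable.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi\in\Hil_I$. Let a real function $\psi\in\ell^\infty(\Lambda)$ act on every summand by multiplication, and put $f_\psi(q)\defeq\langle\psi\,\theta(q)^{-1}\xi,\theta(q)^{-1}\xi\rangle$. Since
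\[
|f_\psi(uq)-f_\psi(q)|\le2\|\psi\|_\infty\|\theta(u)^{-1}\xi-\xi\|,
\]
we have $f_\psi\in\RUCB(\Gamma)$. If $\theta(p)=\kappa_I(c)$, then $f_\psi\circ\rho_p=f_{\psi\circ\lambda_{c^{-1}}}$. So any $m\in\M(\Gamma)$ would yield a left-invariant mean $\psi\mapsto m(f_\psi)$ on $\ell^\infty(\Lambda)$.
\end{proof}

For the rest of this section, assume that $H\le G$ is not mean-syndetic. Fix $m\in\M(G)$ and $U_0\in\Nb(G)$ such that $m^*(gU_0H)=0$ for all $g\in G$.

We shall let $G$ act on a group of maps from $G/H$ to $U(\Hil_I)$. Two of these maps take the values $\kappa_I(a)$ and $\kappa_I(b)$ at the base point. On any set bounded away from the base point, however, they act trivially on infinitely many summands of $\Hil_I$. On such a set they can be conjugated towards the identity by permuting the summands.

Choose a continuous length function on $G$ whose balls $B(r)\defeq\{g\mid|g|<r\}$ satisfy $B(1)\subseteq U_0$, and put
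\[
\A\defeq\{E\,B(r)\,H\mid E\subseteq G\text{ finite},\ 0<r<1\}.
\]
This family is directed upwards, is invariant under left translations, and covers $G$. Each $A\in\A$ satisfies $AH=A$ and $m^*(A)=0$. Moreover,
\begin{equation}\label{eq:thicken}
\text{for each $A\in\A$ there are $A'\in\A$ and a symmetric $U\in\Nb(G)$ with $UA\subseteq A'$.}
\end{equation}
Indeed, if $A=EB(r)H$ and $r<r'<1$, take $A'\defeq EB(r')H$ and choose $U$ with $g^{-1}Ug\subseteq B(r'-r)$ for all $g\in E$.

Fix a neighbourhood base $\Nb_0$ at $e\in G$, and put $I\defeq\Nb_0\times\N$ and $L\defeq U(\Hil_I)$. For finite $J\subseteq I$, let $L_J$ be the group of unitaries that are the identity on the summands indexed by $J$. Every identity neighbourhood of $L$ contains some $L_J$.

Let $\mathcal N$ be the group, under pointwise multiplication, of all maps $n\colon G\to L$ that have relatively compact range and satisfy $n(yh)=n(y)$ for $y\in G$ and $h\in H$. The sets
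\[
[A,W]\defeq\{n\in\mathcal N\mid n(A)\subseteq W\}\qquad(A\in\A,\ W\in\Nb(L))
\]
form a neighbourhood base at the identity for a Hausdorff group topology on $\mathcal N$; conjugation by a fixed element is continuous because its range is relatively compact. The formula $(g\cdot n)(y)\defeq n(g^{-1}y)$ defines an action of $G$ on $\mathcal N$ by topological automorphisms.

For each $i=(V,k)\in I$, choose a $V$-bump $\chi_i$. For $c\in\{a,b\}$, the spectral theorem provides a bounded skew-adjoint operator $T_c$ on $\ell^2(\Lambda)$ with $\exp T_c=\kappa(c)$. Define
\[
n_c(y)\defeq\bigoplus\nolimits_{i\in I}\exp\bigl(\chi_i(y)T_c\bigr)\qquad(y\in G).
\]
The range of $n_c$ lies in a continuous image of $[0,1]^I$, so $n_c\in\mathcal N$. Let $S$ be the group of finitely supported permutations of $I$. We view them as unitaries permuting the summands of $\Hil_I$, and hence as constant maps in $\mathcal N$. Let $N\le\mathcal N$ be the subgroup generated by $S$ and the $G$-orbits of $n_a$ and $n_b$.

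\begin{lemma}\label{l:joint}
The action $G\times N\to N$ is jointly continuous.
\end{lemma}

\begin{proof}
The elements $n\in\mathcal N$ such that $u\cdot n\to n$ as $u\to e$ form a $G$-invariant subgroup containing $S$. This subgroup also contains $n_a$ and $n_b$. Indeed, each $\chi_i$ is right uniformly continuous, so
\[
n_c(y)^{-1}(u\cdot n_c)(y)=\bigoplus\nolimits_{i\in I}\exp\bigl((\chi_i(u^{-1}y)-\chi_i(y))T_c\bigr)
\]
tends strongly to the identity as $u\to e$, uniformly in $y$. Hence $u\cdot n\to n$ for all $n\in N$.

With $A$, $A'$ and $U$ as in \eqref{eq:thicken}, we have $U\cdot[A',W]\subseteq[A,W]$. So the action is jointly continuous at $(e,1)$. Continuity at an arbitrary point $(g,n)$ now follows from $(gu)\cdot(nn')=g\cdot\bigl((u\cdot n)(u\cdot n')\bigr)$.
\end{proof}

Consequently $\tilde G\defeq N\rtimes G$ is a topological group for the product topology, and the projection $\pi\colon\tilde G\to G$ is an extension. We regard $N$ and $G$ as subgroups of $\tilde G$, so that $gng^{-1}=g\cdot n$. Note that $S$ commutes with $G$.

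Consider the pairs $\alpha=(J,V)$, where $J\subseteq I$ is finite and $V\in\Nb_0$, directed by increasing $J$ and decreasing $V$. For each such pair, choose an involution $t_\alpha\in S$ that maps $J$ into $(\{V\}\times\N)\setminus J$.

\begin{lemma}\label{l:contract}
Let $A$ and $A'$ be as in \eqref{eq:thicken}, let $W\in\Nb(L)$, and let $n\in S\cup\{n_a,n_b\}$. For each $x\in G\setminus A'$, we have $t_\alpha(x\cdot n)t_\alpha^{-1}\in[A,W]$ for all sufficiently large $\alpha$.
\end{lemma}

\begin{proof}
It is enough to show that $t_\alpha(x\cdot n)t_\alpha^{-1}$ maps $A$ into $L_J$ for all large $\alpha=(J,V)$. If $n\in S$, this holds as soon as $J$ contains the support of $n$, because $t_\alpha(J)\cap J=\emptyset$.

Let $n=n_c$, and let $U$ be as in \eqref{eq:thicken}. The set $x^{-1}A$ is disjoint from $(x^{-1}Ux)H$, since otherwise $x\in UAH\subseteq A'$. Therefore, once $V\subseteq x^{-1}Ux$, we have $\chi_i(x^{-1}y)=0$ for all $y\in A$ and $i\in\{V\}\times\N$. For $j\in J$ and $y\in A$, the operator $t_\alpha n_c(x^{-1}y)t_\alpha^{-1}$ then acts on the $j$-th summand as $\exp\bigl(\chi_{t_\alpha(j)}(x^{-1}y)T_c\bigr)=1$.
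\end{proof}

The implication $(2)\Rightarrow(1)$ of Theorem~\ref{th:main} is contained in the following statement.

\begin{theorem}\label{th:extension}
The group $\tilde G$ is skew-amenable, and its subgroup $\pi^{-1}(H)=NH$ is not. If $G$ is locally compact and second countable, and $\Nb_0$ is chosen countable, then $\tilde G$ is $\sigma$-compact and metrizable.
\end{theorem}

\begin{proof}
Fix an ultrafilter $\mathscr F$ on the set of pairs $\alpha$ that contains all final segments. For $f\in\RUCB(\tilde G)$, define
\[
\bar f(x)\defeq\lim_{\alpha\to\mathscr F}f(t_\alpha x)\qquad(x\in G).
\]
Since $t_\alpha ux=ut_\alpha x$ for $u\in G$, the function $\bar f$ belongs to $\RUCB(G)$. Thus $\tilde m(f)\defeq m(\bar f)$ is a mean on $\RUCB(\tilde G)$. The elements of $\tilde G$ whose right translations preserve $\tilde m$ form a subgroup. It contains $G$, because $\overline{f\circ\rho_g}=\bar f\circ\rho_g$ for $g\in G$. As $\tilde G$ is generated by $G\cup S\cup\{n_a,n_b\}$, it remains to consider $n\in S\cup\{n_a,n_b\}$.

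Let $f\in\RUCB(\tilde G)$ and $\e>0$. Choose $A\in\A$ and $W\in\Nb(L)$ such that $|f(wq)-f(q)|\le\e$ for all $w\in N\cap[A,W]$ and $q\in\tilde G$. We have
\[
t_\alpha xn=\bigl(t_\alpha(x\cdot n)t_\alpha^{-1}\bigr)\,t_\alpha x .
\]
So Lemma~\ref{l:contract} gives
\[
\bigl|\overline{f\circ\rho_n}-\bar f\bigr|\le\e+2\|f\|_\infty\one_{A'} .
\]
Since $m^*(A')=0$, it follows that $|\tilde m(f\circ\rho_n)-\tilde m(f)|\le\e$. This proves that $\tilde m\in\M(\tilde G)$.

For $h\in H$ and $n\in N$ we have $(h\cdot n)(e)=n(h^{-1})=n(e)$. Therefore
\begin{equation}\label{eq:theta}
\theta\colon NH\longrightarrow L,\qquad nh\longmapsto n(e)
\end{equation}
is a homomorphism, and it is clearly continuous. As $\theta(n_c)=\kappa_I(c)$ for $c\in\{a,b\}$, Lemma~\ref{l:obstruction} shows that $NH$ is not skew-amenable.

Under the additional assumptions, $I$ is countable and $L$ is Polish. The sets $EB(r)H$, with $r$ rational and $E$ contained in a fixed countable dense subset of $G$, are cofinal in $\A$. So $\tilde G$ is first countable, hence metrizable. It is $\sigma$-compact because it is generated by $G$ and a countable set.
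\end{proof}

\section{Two subgroups of finite covolume}
\label{s:examples}

The following groups are variations on the amenable groups with non-uniform lattices found by Bader, Caprace, Gelander and Mozes \cite{BCGM}. For every prime $p$, let $K_p\le\mathrm{GL}_3(\F_p)$ be a subgroup that is transitive on non-zero vectors. Put
\[
K\defeq\prod\nolimits_pK_p,\qquad G\defeq\Bigl(\bigoplus\nolimits_p\F_p^3\Bigr)\rtimes K,
\]
where the direct sum is discrete. The group $G$ is locally compact, second countable and amenable, hence skew-amenable, and $K$ is a compact open subgroup. Through affine maps in each coordinate, $G$ acts transitively on
\[
X\defeq\Bigl\{y\in\prod\nolimits_p\F_p^3\Bigm| y_p\ne0\text{ for all but finitely many }p\Bigr\}.
\]
Let $X_0\subseteq X$ be the set of points with no zero coordinate. Fix $o\in X_0$, and let $H$ be its stabilizer. Then $X_0=Ko$. The product $\nu$ of the uniform measures is $G$-invariant. It satisfies $\nu(X)=1$ by the Borel--Cantelli lemma, and $\nu(X_0)\ge1-\sum_pp^{-3}>3/4$. The orbit map $G/H\to X$ is a Borel isomorphism, so $H$ has finite covolume.

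We claim that
\begin{equation}\label{eq:notlarge}
EKHF\ne G\quad\text{for all finite }E,F\subseteq G.
\end{equation}
Indeed, there is $p_0$ such that no point of $EX_0$ has a zero coordinate at a prime $p>p_0$. Using a different prime for each $z\in F$, we find a translation $g$ such that every point $gz^{-1}o$, $z\in F$, has a zero coordinate beyond $p_0$. Then $g\notin EKHF$. In particular, $H$ is never pre-syndetic. Whether it is mean-syndetic depends on the groups $K_p$.

\begin{example}\label{ex:metabelian}
Identify $\F_p^3$ with the field $\F_{p^3}$, and let $K_p$ be its multiplicative group. Then $G$ is metabelian. By \eqref{eq:notlarge} and Proposition~\ref{p:compare}(2), the subgroup $H$ is not mean-syndetic, although it has finite covolume.
\end{example}

\begin{example}\label{ex:kazhdan}
Let $K_p\defeq\SL_3(\F_p)$. Then $H$ is mean-syndetic but not pre-syndetic. The argument is the one used by Margulis \cite{Margulis} and Sullivan \cite{Sullivan} for the Banach--Ruziewicz problem.

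Let $m\in\M(G)$. Since $K$ is open, $\ell^\infty(K\backslash G)\subseteq\RUCB(G)$. By Day's convexity argument, the restriction of $m$ to this space is the weak$^*$ limit of a net of probability vectors $\xi_\iota\in\ell^1(K\backslash G)$ that is asymptotically invariant in norm under each right translation. The group $\SL_3(\Z)$ has property (T) and is dense in $K$. Hence the distance from $\xi_\iota^{1/2}$ to the space of right $K$-invariant vectors of $\ell^2(K\backslash G)$ tends to zero. Squaring, we see that the distance from $\xi_\iota$ to the right $K$-invariant vectors of $\ell^1(K\backslash G)$ tends to zero too. It follows that $m(f)=m(f^K)$ for every $f\in\ell^\infty(K\backslash G)$, where $f^K(x)\defeq\int_Kf(xk)\,dk$ is the average with respect to normalized Haar measure.

Take $f\defeq\one_{KH}$. The map $k\mapsto ko$ sends Haar measure to the normalized restriction of $\nu$ to $X_0$. So for all $x\in G$,
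\[
f^K(x)=\frac{\nu(X_0\cap x^{-1}X_0)}{\nu(X_0)}\ge\frac{2\nu(X_0)-1}{\nu(X_0)}\ge\frac23 .
\]
Thus $m^*(KH)\ge2/3$. For every $U\in\Nb(G)$, finitely many sets $gUH$ cover $KH$, and one of them has $m^*(gUH)>0$.
\end{example}

In view of \eqref{eq:notlarge}, the last example also shows that Proposition~\ref{p:compare}(2) fails without discrete amenability. So the means in Theorem~\ref{th:main}(1) cannot be replaced by the two-sided covering condition.

\section{Polish groups}
\label{s:polish}

A length function on a topological group is \emph{compatible} if its balls form a neighbourhood base at $e$. Every Polish group $Q$ has a compatible length function $|\cdot|\le1$, and for any such function the metric $|xy^{-1}|+|x^{-1}y|$ is complete. The following construction is modelled on Tsankov's Polishable subgroups of $S_\infty$ \cite{Tsankov}.

\begin{lemma}\label{l:czero}
Let $Q$ and $|\cdot|$ be as above, and let $\ell_k\le1$, $k\ge1$, be continuous length functions on $Q$. Put
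\[
P\defeq\{p\in Q\mid\ell_k(p)\to0\},\qquad\|p\|\defeq|p|+\sup\nolimits_k\ell_k(p).
\]
Then $P$ is a subgroup, and $\|\cdot\|$ is a compatible length function for a completely metrizable group topology on $P$.
\end{lemma}

\begin{proof}
Clearly $P$ is a subgroup and $\|\cdot\|$ is a length function. To obtain a group topology, we need $\|qpq^{-1}\|\to0$ as $\|p\|\to0$, for each fixed $q\in P$. For large $k$, use $\ell_k(qpq^{-1})\le\ell_k(p)+2\ell_k(q)$. For $|\cdot|$ and the finitely many remaining $\ell_k$, use continuity on $Q$.

A Cauchy sequence $(p_n)$ for the metric $\|xy^{-1}\|+\|x^{-1}y\|$ converges in $Q$ to some $p$. By continuity of each $\ell_k$, both $\sup_k\ell_k(pp_n^{-1})$ and $\sup_k\ell_k(p^{-1}p_n)$ tend to zero. So $p\in P$, and $p_n\to p$ in $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}$(1)$]
Let $\N=\{1,2,\dots\}$, and let $Q\defeq\Lambda^\N\rtimes S_\infty$ be the Polish group of all permutations of $\N\times\Lambda$ of the form $(i,t)\mapsto(\tau(i),\omega_it)$. Let $\spt q$ be the set of those $i$ for which $q$ is not the identity on $\{i\}\times\Lambda$. Apply Lemma~\ref{l:czero} with $|q|\defeq1/\min\spt q$ for $q\neq e$, and with
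\[
\ell_k(q)\defeq\tfrac1k\,\#(\spt q\cap[1,k]).
\]
Then $P$ consists of the elements whose support has density zero, and $\|\cdot\|\le2\sup_k\ell_k$.

Given $p\in P$ and $k$, there is a finitely supported $p_k$ that agrees with $p$ on $[1,k]\times\Lambda$ and has $\spt p_k\subseteq\spt p$. Then $\spt(p_k^{-1}p)\subseteq\spt p\setminus[1,k]$, so $p_k\to p$. Hence $P$ is separable, and therefore Polish.

Let $E\subseteq P$ be finite, let $0<\e<1$, and put $A\defeq\bigcup_{p\in E}\spt p$. Choose $k$ such that $\#(A\cap[1,l])\le\e l$ for all $l\ge k$. Let $x$ be a permutation of $[1,k]$, viewed as an element of $P$, that moves $A\cap[1,k]$ onto a final segment of $[1,k]$. Then $\#(x(A)\cap[1,l])\le\e l$ for every $l$, so $\|xpx^{-1}\|\le2\e$ for $p\in E$. Since $xp=(xpx^{-1})x$, any weak$^*$ cluster point of the evaluations at these points $x$, as $E$ increases and $\e\to0$, lies in $\M(P)$.

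The subgroup $H\le P$ defined by $\tau(1)=1$ is open, and $\omega_1$ defines a continuous homomorphism from $H$ onto $\Lambda$. By Lemma~\ref{l:obstruction}, $H$ is not skew-amenable. Finally, let $U\in\Nb(P)$. For large $k$, all transpositions $(k\ l)$ with $l>k$ lie in $U$. Then $P=UFH$ for $F\defeq\{e\}\cup\{(1\ i)\mid1<i\le k\}$, so $H$ is co-precompact.
\end{proof}

To make the extension of Section~\ref{s:extension} Polish, we cannot simply complete it, because skew-amenability does not pass to closures \cite[Sect.~6]{JS}. For $\sigma$-compact groups there is a substitute.

\begin{proposition}\label{p:polish}
Let $\Gamma$ be a $\sigma$-compact skew-amenable subgroup of a Polish group $Q$, and let $K\subseteq\Gamma$ be compact. Then there are a subgroup $P$ with $\Gamma\le P\le Q$ and a skew-amenable Polish group topology on $P$ that is finer than the topology induced by $Q$ and agrees with it on $K$.
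\end{proposition}

\begin{proof}
Fix a compatible length function $|\cdot|\le1$ on $Q$, and put $d(x,y)\defeq|xy^{-1}|$. For a finitely supported probability measure $\mu$ on $\Gamma$ and $q\in Q$, let
\[
D(\mu,q)\defeq\sup\{|\mu(f\circ\rho_q)-\mu(f)|\mid f\text{ is $1$-Lipschitz on }(Q,d)\}.
\]
Then
\begin{equation}\label{eq:D}
|D(\mu,q)-D(\mu,q')|\le\max\nolimits_{x\in\spt\mu}d(xq,xq'),
\end{equation}
so $D(\mu,\cdot)$ is continuous. We use the Day-type criterion for skew-amenability \cite[Thm.~5.1]{JS}, transported by inversion: for every finite $E\subseteq\Gamma$ and every $\e>0$, there is $\mu$ with $D(\mu,\gamma)<\e$ for all $\gamma\in E$.

\emph{Construction of $P$.} Write $\Gamma$ as a union of compact sets $K=K_1\subseteq K_2\subseteq\cdots$. Start with $\delta_0\defeq1$ and $B_0\defeq F_0\defeq\{e\}$. For $j\ge1$, make the following choices in order.
\begin{itemize}
\item[(i)] Choose a compact symmetric set $B_j\subseteq\Gamma$ containing $B_{j-1}\cup F_{j-1}\cup K_j$. Let $C_j$ be the compact set of products of $j$ elements of $B_j$.
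\item[(ii)] Choose a finite set $F_j\subseteq\Gamma$ containing $e$ such that, for any $\gamma_1,\dots,\gamma_j\in C_j$, some probability measure $\mu$ on $F_j$ satisfies $D(\mu,\gamma_i)<\delta_{j-1}/j$ for all $i$. This is possible because the space of such tuples is compact, and each $\mu$ serves an open set of tuples.
\item[(iii)] Choose $0<\delta_j\le\delta_{j-1}$ such that $|cwc^{-1}|\le\delta_{j-1}/j^2$ whenever $c\in F_jC_j$, $w\in Q$ and $|w|\le\delta_j$. This is possible because $F_jC_j$ is compact.
\end{itemize}
For $q\in Q$, define
\[
\sigma_j(q)\defeq\min\Bigl\{1,\ \inf\Bigl(\frac rj+\frac1{\delta_j}\sum\nolimits_{i=0}^r|w_i|\Bigr)\Bigr\},
\]
where the infimum is over all factorizations $q=w_0s_1w_1\cdots s_rw_r$ with $r\ge0$, $s_i\in B_j$ and $w_i\in Q$. This is a length function. It satisfies $\sigma_j\le|\cdot|/\delta_j$, so it is continuous, and $\sigma_j\le1/j$ on $B_j$. Let $P$ and $\|\cdot\|$ be given by Lemma~\ref{l:czero} for the averages
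\[
\ell_k\defeq\tfrac1k(\sigma_1+\dots+\sigma_k).
\]
For each $j$, the functions $\ell_k$ tend to zero uniformly on $B_jB_j$. Hence $\Gamma\subseteq P$, and the topologies of $P$ and $Q$ agree on each $B_j$. In particular they agree on $K$, and $\Gamma$ is separable as a subspace of $P$.

\emph{Two estimates.} Consider the length functions
\[
R_j(q)\defeq\sup_{k>j}\frac1k\sum_{j<i\le k}\sigma_i(q).
\]
We have $R_j(p)\to0$ for each $p\in P$. Also $R_j\le1/j$ on $B_{j+1}$, which contains $B_j\cup F_j$. Splitting the sum that defines $\ell_k$ into the terms with $i<j$, $i=j$ and $i>j$, we obtain
\begin{equation}\label{eq:split}
\|q\|\le\frac{2|q|}{\delta_{j-1}}+\frac1j+R_j(q)\qquad(q\in P,\ j\ge1).
\end{equation}

Now fix a finite set $E\subseteq P$ and $0<\e<1$. The Ces\`aro averages of the sequence $\sum_{p\in E}\sigma_j(p)$ tend to zero. So there is $j\ge\max\{\#E,1/\e\}$ such that $\sigma_j(p)<\e$ and $R_j(p)<\e$ for all $p\in E$. Each $p\in E$ then has a factorization as above with $r<\e j$ and all $|w_i|<\delta_j$. Write it as $p=w_p\gamma_p$, where
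\[
\gamma_p\defeq s_1\cdots s_r\in C_j,\qquad w_p\defeq\prod\nolimits_{i=0}^r(s_1\cdots s_i)\,w_i\,(s_1\cdots s_i)^{-1}.
\]
Since $r+1\le j$, condition (iii) and the bound on $R_j$ give
\begin{equation}\label{eq:w}
|xw_px^{-1}|\le\delta_{j-1}/j\quad(x\in F_j),\qquad R_j(\gamma_p)\le r/j<\e .
\end{equation}

\emph{$P$ is Polish.} By \eqref{eq:split} and \eqref{eq:w}, we have $\|p\gamma_p^{-1}\|\le3/j+2\e\le5\e$. Thus $\Gamma$ is dense in $P$, and $P$ is separable.

\emph{$P$ is skew-amenable.} By (ii), there is a probability measure $\mu$ on $F_j$ with $D(\mu,\gamma_p)<\delta_{j-1}/j$ for all $p\in E$. By \eqref{eq:D} and \eqref{eq:w}, it follows that $D(\mu,p)\le2\delta_{j-1}/j$.

Put $C\defeq2/\delta_{j-1}$ and $Y\defeq F_j\cup F_jE$. On the finite set $Y$ we have $R_j\le2\e$, so \eqref{eq:split} gives
\[
\|yz^{-1}\|\le C\,d(y,z)+5\e\qquad(y,z\in Y).
\]
Let $f$ be a function on $P$ that is $1$-Lipschitz for the metric $\|yz^{-1}\|$. Then
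\[
f'(q)\defeq\min\nolimits_{y\in Y}\bigl(f(y)+C\,d(q,y)\bigr)
\]
is $C$-Lipschitz on $(Q,d)$, and $f-5\e\le f'\le f$ on $Y$. Therefore, for $p\in E$,
\[
|\mu(f\circ\rho_p)-\mu(f)|\le5\e+C\,D(\mu,p)\le5\e+4/j\le9\e .
\]
The Lipschitz functions are uniformly dense in $\RUCB(P)$. Hence any weak$^*$ cluster point of these measures $\mu$, as $E$ increases and $\e\to0$, belongs to $\M(P)$.
\end{proof}

We can now finish the proofs of the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{th:main}, conclusion]
The implication $(2)\Rightarrow(3)$ is trivial. Suppose that $G$ is locally compact and second countable, and that $H$ is not mean-syndetic. Let $\tilde G=N\rtimes G$ be the $\sigma$-compact metrizable group of Theorem~\ref{th:extension}. Its two-sided completion $Q$ is Polish. Since $G$ is Polish, $\pi$ extends to a continuous homomorphism $\pi\colon Q\to G$.

Apply Proposition~\ref{p:polish} to $\Gamma=\tilde G$, with $K$ a compact identity neighbourhood of the subgroup $G$. We obtain a skew-amenable Polish group $P\supseteq\tilde G$. The inclusion $G\to P$ is a homomorphism that is continuous on $K$, so it is a continuous section of $\pi|_P$. Thus $\pi|_P\colon P\to G$ is an extension.

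Let $q\in Q$ satisfy $\pi(q)=h\in H$, and write $q=\lim n_kg_k$ with $n_k\in N$ and $g_k\in G$. Then $g_k\to h$, so $q=\lim n_kh$ lies in the closure of $NH$ in $Q$. The homomorphism $\theta$ of \eqref{eq:theta} takes values in a Polish group, so it extends continuously to this closure. Its restriction to $(\pi|_P)^{-1}(H)$ is continuous for the finer topology of $P$, and its image contains $\kappa_I(a)$ and $\kappa_I(b)$. By Lemma~\ref{l:obstruction}, $(\pi|_P)^{-1}(H)$ is not skew-amenable. So (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}$(2)$]
Take $H\le G$ from Example~\ref{ex:metabelian}. By Theorem~\ref{th:main}, there is a skew-amenable Polish extension $\pi\colon P\to G$ in which the closed subgroup $\pi^{-1}(H)$ is not skew-amenable. The $P$-space $P/\pi^{-1}(H)$ is isomorphic to $G/H$, so it carries an invariant Borel probability measure.
\end{proof}

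\section{Remaining questions}
\label{s:questions}

\begin{enumerate}
\item[(1)] Does condition (3) of Theorem~\ref{th:main} imply condition (1) for every skew-amenable Polish group $G$? Our proof uses $\sigma$-compactness in step (ii) of Proposition~\ref{p:polish}.
\item[(2)] Is every co-precompact subgroup of a skew-amenable closed subgroup of $S_\infty$ skew-amenable?
\item[(3)] Let $G$ be amenable as a discrete group. Must every mean-syndetic subgroup of $G$ be pre-syndetic? By Proposition~\ref{p:compare}, this asks whether the two-sided covering condition implies the one-sided one.
\end{enumerate}

\end{document}
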